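\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\p{\mathbb{P}}
\def\E{\mathbb{E}}
\def\qed{\hfill$\diamondsuit$}
\theoremstyle{plain}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{lemma}{\textsc{Lemma}}
\newtheorem{corollary}{\textsc{Corollary}}
\newtheorem{proposition}{\textsc{Proposition}}
\theoremstyle{definition}
\newtheorem{remark}{\textsc{Remark}}
\newcommand{\rf}{\par\noindent\hangindent2.3em\hangafter 1 }

\begin{document}

\begin{center}
{\bf A POISSON COUPLING FOR EMPIRICAL PROCESSES\\
OF CAUSAL SEQUENCES}\footnote{{\it Key words and phrases}.
Causal process, coupling, Poisson process, soft local time,
tightness, weighted empirical process.}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\it Abstract:} We give a short proof, without chaining,
of Wu's weighted empirical central limit theorem for causal
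sequences. The sample is turned into a Poisson process by adding
and deleting ${\cal O}(\sqrt n)$ points, and tightness then follows
from Doob's inequality. Two of the original hypotheses are removed
and the moment condition is weakened. The same estimates give Wu's
theorems for absolutely continuous and piecewise differentiable
functions.

\section{Introduction}
Weighted empirical processes describe how well an empirical
distribution function performs in the tails. For dependent
observations they have been studied under mixing conditions by Shao
and Yu (1996), among others. Wu (2004, Theorem 1) obtained a
maximal inequality and a weak convergence theorem for causal
functions of independent and identically distributed (iid)
variables, with mixing replaced by a summability condition on the
one-step conditional density; see also Wu (2008). That theorem is
the subject of this paper.

The difficulty lies in tightness. Wu splits the empirical process
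into a martingale and a smooth remainder. The martingale is treated
by $L^q$ increment bounds from Burkholder's inequality, by dyadic
chaining to a depth of order $\log n$, and by a separate estimate
below the finest scale. The remainder is treated by Hardy and
Sobolev inequalities. Each half brings an extra hypothesis on the
conditional density. Related methods also involve chaining or
entropy; see Nishiyama (2000) for martingales, Dehling, Durieu and
Voln\'y (2009) for Markov chains and dynamical systems, and
Phandoidaen and Richter (2021), who use a similar splitting for
classes of nonsmooth functions.

We compare the sample with a Poisson process instead. A Poisson
process has independent increments in the space variable, so Doob's
inequality controls its oscillations. The points at which it
differs from the sample are so few that it is enough to count them.
The dependence structure enters only through second moments, and
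both extra hypotheses disappear.

The coupling itself is a known construction. It is the soft local
time method of Popov and Teixeira (2015), run from the sequence to
the Poisson process, as in Pr\'evost, Rodriguez and Sousi (2023,
Section 4). Its Poisson property is a form of the time change
theorem of Meyer (1971), which we prove directly by the usual
exponential martingale; see also Brown and Nair (1988). For iid
data it is the Poissonization of Kac (1949). The closest earlier
use that we know is by de Bernardini, Gallesco and Popov (2018).
They compare in total variation the occupation fields of an iid
sequence and of a Markov chain whose transition densities are
H\"older continuous and uniformly close to the stationary one. Our
contribution is the $L^2$ bound on the number of mismatched points
under Wu's condition, and its use in place of chaining.

Section \ref{sec:pre} fixes the setting and describes the coupling.
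The main theorem is stated in Section \ref{sec:edf}, and its
analogue for function classes in Section \ref{sec:ac}. Section
\ref{sec:ineq} contains two elementary estimates, from which the
main theorem is proved in Section \ref{sec:pf1}. Section
\ref{sec:pf2}, which is not needed for the main theorem, treats the
function classes.

\section{Preliminaries}\label{sec:pre}
Let $\varepsilon_k$, $k\in\Z$, be iid, let ${\cal F}_i=
\sigma(\varepsilon_k,\,k\le i)$, and let $X_i=J(\ldots,
\varepsilon_{i-1},\varepsilon_i)$ for a real measurable function
$J$. As in Wu (2004), it is a standing assumption that $X_i$ has a
conditional density $f_i(u)=f_\varepsilon(u|{\cal F}_{i-1})$ given
${\cal F}_{i-1}$; we take a jointly measurable version. The
distribution function $F$ of $X_1$ then has density $f(u)=\E
f_1(u)$. Put
\[
 \nu_n(g)=n^{-1/2}\sum_{i=1}^n[g(X_i)-\E g(X_1)],\qquad
 R_n(s)=\nu_n({\bf 1}_{(-\infty,s]}).
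\]

Write $\|\cdot\|$ for the $L^2(\p)$ norm, $w_\lambda(du)=
(1+|u|)^\lambda du$, and ${\cal P}_kY=\E(Y|{\cal F}_k)-
\E(Y|{\cal F}_{k-1})$. Since $\bigcap_k{\cal F}_k$ is trivial, an
integrable ${\cal F}_i$-measurable variable $Y$ satisfies
\begin{equation}\label{eq:proj}
 Y-\E Y=\sum_{j\ge0}{\cal P}_{i-j}Y
\end{equation}
almost surely, and in $L^2$ if the norms of the terms are summable.
Wu's measure of dependence and its pointwise version are
\[
 \sigma(f_\varepsilon,m)=\sum_{j\ge1}
 \Big[\int_\R\|{\cal P}_0f_j(u)\|^2m(du)\Big]^{1/2},\qquad
 \psi(u)=\sum_{j\ge1}\|{\cal P}_0f_j(u)\|,
\]
where $m$ is a measure on $\R$. By Minkowski's inequality,
\begin{equation}\label{eq:mink}
 \int_\R\psi^2\,dm\le\sigma^2(f_\varepsilon,m).
\end{equation}
Let $h=f+2\psi$. The integrals of $f$, $\psi$ and $h$ over an
interval $I$ are denoted by $F(I)$, $\Psi(I)$ and $H(I)$, and its
length by $|I|$. Constants $C$ never depend on $n$.

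Besides Doob's $L^p$ inequality we quote two classical results.
The first is due to Billingsley (1961) and Ibragimov (1963): if
$d_k$ are stationary, ergodic, square integrable martingale
differences, then $n^{-1/2}\sum_{k=1}^nd_k\Rightarrow
N(0,\|d_0\|^2)$. The second is in van der Vaart and Wellner (1996,
Theorems 1.5.4 and 1.5.6): processes $Z_n$ with bounded paths on a
set $T$ converge weakly in $\ell^\infty(T)$ to a tight limit if
their finite-dimensional distributions converge and, for every
$\epsilon>0$, there is a finite partition $(T_l)$ of $T$ with
\begin{equation}\label{eq:tight}
 \limsup_{n\to\infty}\p^*\Big[\max_l\sup_{s,t\in T_l}
 |Z_n(s)-Z_n(t)|>\epsilon\Big]<\epsilon .
\end{equation}
Here $\p^*$ is outer probability.

We now describe the coupling. Let $\xi_1,\xi_2,\ldots$ be iid
standard exponential variables, independent of $(\varepsilon_k)$.
Define the soft local time $L_i$, with $L_0=0$, and the point
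process $\Pi_n$ by
\begin{equation}\label{eq:Pi}
 L_i(u)=\sum_{k=1}^i\xi_kf_k(u),\qquad
 \Pi_n=\sum_{i\ge1}{\bf 1}_{L_i(X_i)\le nf(X_i)}\,\delta_{X_i}.
\end{equation}
The sample $\sum_{i\le n}\delta_{X_i}$ stops collecting points
everywhere at time $n$. The process $\Pi_n$ stops collecting points
at $u$ when the clock $L_i(u)$ passes $nf(u)$. We shall see that
$\Pi_n$ is exactly Poisson, and that the two rules nearly agree
because $L_n(u)-nf(u)$ has order $\sqrt n$. The number of
disagreements in $I$ is
\[
 D_n(I)=\sum_{i\ge1}{\bf 1}_{X_i\in I}\,
 \big|{\bf 1}_{i\le n}-{\bf 1}_{L_i(X_i)\le nf(X_i)}\big| .
\]

\section{Empirical distribution functions}\label{sec:edf}

\begin{theorem}\label{th:main}
Let $a>0$ and $W(s)=(1+|s|)^{a/2}$. Suppose that
\begin{equation}\label{eq:hyp}
 \E|X_1|^a<\infty\quad\mbox{and}\quad
 \sigma(f_\varepsilon,w_{1+a})<\infty .
\end{equation}
Then (i) $\sup_n\E[\sup_{s\in\R}W^2(s)R_n^2(s)]<\infty$, and (ii)
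$WR_n$ converges weakly in $\ell^\infty(\R)$ to a tight, centered
Gaussian process.
\end{theorem}

The original theorem is a special case. In its statement
$\sigma(f'_\varepsilon,m)$ is defined like
$\sigma(f_\varepsilon,m)$, with $df_j(u)/du$ in place of $f_j(u)$.

\begin{corollary}[Wu, 2004, Theorem 1]\label{cor:wu}
Let $\gamma>0$ and $q>2$, and suppose that the four quantities
\[
 \E|X_1|^\gamma,\quad \sigma(f_\varepsilon,w_{1+2\gamma/q}),\quad
 \sigma(f'_\varepsilon,w_{-1-2\gamma/q}),\quad
 \int_\R\E[f_1^{q/2}(u)]\,w_{\gamma-1+q/2}(du)
\]
are finite. Then (i) and (ii) hold with $W(s)=(1+|s|)^{\gamma/q}$.
\end{corollary}

\noindent{\it Proof.} Take $a=2\gamma/q$. Since $a<\gamma$, the
finiteness of the first two quantities gives (\ref{eq:hyp}). \qed

\begin{remark}
After his Corollary 1, Wu asks whether, for the weight
$(1+|s|)^{a/2}$, a moment of order greater than $a$ can be replaced
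by $\E|X_1|^a<\infty$, or even by $\E[|X_1|^a/\log(2+|X_1|)]
<\infty$. For $a>0$, Theorem \ref{th:main} shows that the first
condition suffices. The second does not, without some regularity of
the tails. Let $x_k=2^{k^2}$, and let the $X_i$ be iid with density
$c\sum_{k\ge1}x_k^{-a}\phi(u-x_k)$, where $\phi$ is a smooth
density supported in $[0,1]$. The second condition holds and both
dependence measures vanish. A limit $Z$ of $WR_n$ would be
Gaussian, with ${\rm var}\,Z(x_k)\to c$ and ${\rm cov}[Z(x_j),
Z(x_k)]\to0$ as $k\to\infty$ for each $j$. So no subsequence of
$Z(x_k)$ is Cauchy in $L^2$. But a tight Gaussian process is
totally bounded in $L^2$ (van der Vaart and Wellner, 1996, Example
1.5.10). \qed
\end{remark}

\section{Absolutely continuous and piecewise\\ differentiable
functions}\label{sec:ac}
For $\gamma\ge0$ and $\mu\le1$, let ${\cal G}_{\gamma,\mu}$ consist
of the locally absolutely continuous functions $g$ with
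\[
 \int_\R g^2\,dw_{-\gamma-\mu}+\int_\R(g')^2\,dw_{-\gamma+\mu}\le1 .
\]
For a fixed integer $N$, let ${\cal G}^N_{\gamma,\mu}$ consist of
the sums $\sum_{i=1}^Ng_i{\bf 1}_{(-\infty,y_i]}$ with $g_i\in
{\cal G}_{\gamma,\mu}$ and $y_i\in\R$. For $\eta,\delta\ge0$ with
$\eta-\delta\le1$, let ${\cal H}_{\eta,\delta}$ consist of the
locally absolutely continuous $g$ with $|g(u)|\le(1+|u|)^\eta$ and
$|g'(u)|\le(1+|u|)^\delta$. Given $\mu$, put $t_0=0$ and, for
$k\ge1$,
\begin{equation}\label{eq:tk}
 t_k=-t_{-k}=\begin{cases}k^{1/(1-\mu)},&\mu<1,\\
 2^k,&\mu=1.\end{cases}
\end{equation}

\begin{theorem}\label{th:class}
Suppose that one of the following holds.

(i) ${\cal G}$ is ${\cal G}_{\gamma,\mu}$ or
${\cal G}^N_{\gamma,\mu}$, $\E|X_1|^\gamma<\infty$ and
$\sigma(f_\varepsilon,w_{\gamma+\mu})<\infty$.

(ii) ${\cal G}={\cal H}_{\eta,\delta}$,
$\sigma(f_\varepsilon,m)<\infty$ for $m(du)=\log^2(2+|u|)\,
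w_{1+2\eta}(du)$, and, with $\mu=\eta-\delta$ in (\ref{eq:tk}),
\begin{equation}\label{eq:GZ}
 \sum_{k\ge1}t_k^\eta\sqrt{\p(t_k\le|X_1|<t_{k+1})}<\infty .
\end{equation}
Then $\nu_n$ converges weakly in $\ell^\infty({\cal G})$ to a
tight, centered Gaussian process with covariance
\begin{equation}\label{eq:cov}
 \Gamma(g_1,g_2)=\sum_{k\in\Z}{\rm cov}[g_1(X_0),g_2(X_k)].
\end{equation}
\end{theorem}

For ${\cal G}_{\gamma,\mu}$ and ${\cal H}_{\eta,\delta}$ this is
Theorem 3 of Wu (2004), whose proof uses entropy bounds for Sobolev
balls and the bracketing theorem of Dedecker and Louhichi (2002).
For ${\cal G}^N_{\gamma,1}$ it contains his Theorem 4, which also
assumes a higher moment, a bounded conditional density and a
condition on $f'_\varepsilon$. His results on the modulus of
continuity and on long memory are not considered here.

\section{Inequalities}\label{sec:ineq}
The first lemma is the standard projection bound for a stationary
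sum; compare Wu (2004, Lemma 4).

\begin{lemma}\label{lem:L}
If $h(u)<\infty$, then $\|L_n(u)-nf(u)\|\le\sqrt n\,h(u)$ for all
$n$.
\end{lemma}

\noindent{\it Proof.} By (\ref{eq:proj}),
\[
 L_n(u)-nf(u)=f(u)\sum_{i=1}^n(\xi_i-1)
 +\sum_{j\ge1}\sum_{i=1}^n\xi_i{\cal P}_{i-j}f_i(u).
\]
The first term has norm $\sqrt nf(u)$. For fixed $j$, the $n$ terms
of the inner sum are orthogonal and have norm
$\sqrt2\,\|{\cal P}_0f_j(u)\|$. \qed

\bigskip

The second lemma is the one-jump case of the familiar relations
between a point process and its compensator. Let ${\cal A}_i$ be
generated by ${\cal F}_i$ and $\xi_1,\ldots,\xi_i$.

\begin{lemma}\label{lem:clock}
Let $\theta_i(x,u)\in[0,1]$, $x\ge0$, $u\in\R$, be a random
function, measurable for the product of ${\cal A}_{i-1}$ and the
Borel sets. Put
\[
 U_i=\theta_i(\xi_i,X_i),\qquad
 V_i=\int_0^{\xi_i}\!\!\int_\R\theta_i(x,u)f_i(u)\,du\,dx .
\]
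Then (i) $\E(U_i-V_i|{\cal A}_{i-1})=0$ and
$\|U_i-V_i\|^2\le\E V_i$, and (ii) if $V_i$ is bounded,
$\E[(1-U_i)e^{V_i}|{\cal A}_{i-1}]=1$.
\end{lemma}

\noindent{\it Proof.} Work conditionally on ${\cal A}_{i-1}$, so
that $\theta_i$ and $f_i$ are fixed and $(\xi_i,X_i)$ has density
$e^{-x}f_i(u)$. Then $V_i=v(\xi_i)$, where $v(0)=0$ and
$v'(x)=\E(U_i|\xi_i=x)$. For a nondecreasing, locally absolutely
continuous $\phi$, Fubini's theorem gives $\E\phi(\xi_i)=\phi(0)+
\E\phi'(\xi_i)$. Taking $\phi=v$, $v^2$ and $e^v$, we get
\[
 \E V_i=\E U_i,\qquad \E V_i^2=2\E(U_iV_i),\qquad
 \E e^{V_i}=1+\E(U_ie^{V_i}).
\]
Since $V_i\le\xi_i$, the terms of the first two identities are
finite, and they give $\E(U_i-V_i)^2=\E U_i^2\le\E V_i$. The third
gives (ii). \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:pf1}
In Sections \ref{sec:Pi}--\ref{sec:fidi} we assume only that $\psi$
is locally integrable. By (\ref{eq:mink}), this holds under the
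hypotheses of either theorem.

\subsection{Analysis of $\Pi_n$ and $D_n$}\label{sec:Pi}

\begin{proposition}\label{prop:couple}
(i) $\Pi_n$ is a Poisson process with intensity $nf(u)\,du$.
(ii) For every bounded interval $I$,
\begin{equation}\label{eq:D}
 n^{-1}\E D_n^2(I)\le2H^2(I)+2\min\{2F(I),\,n^{-1/2}H(I)\}.
\end{equation}
\end{proposition}

\noindent{\it Proof.} Fix $n$. Let $K_i=\min(L_i,nf)$, and let
$\chi_i(x,u)$ be the indicator of $L_{i-1}(u)+xf_i(u)\le nf(u)$.
Then $\chi_i(\xi_i,X_i)$ is the indicator in (\ref{eq:Pi}), and
\begin{equation}\label{eq:tele}
 \int_0^{\xi_i}\chi_i(x,u)f_i(u)\,dx=K_i(u)-K_{i-1}(u),
\end{equation}
both sides being the length of $[L_{i-1}(u),L_i(u)]\cap[0,nf(u)]$.
By Lemma \ref{lem:L}, the nondecreasing sequence $L_i(u)$ tends to
infinity almost surely if $f(u)>0$ and $h(u)<\infty$. Hence, almost
surely, $K_i\uparrow nf$ almost everywhere.

(i) Let $\phi\ge0$ be bounded and measurable, and apply Lemma
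\ref{lem:clock}(ii) with $\theta_i(x,u)=(1-e^{-\phi(u)})
\chi_i(x,u)$. By (\ref{eq:tele}), $\sum_iV_i\le n$ and
\[
 \prod_{i\le k}(1-U_i)e^{V_i}
 =\exp\Big[-\sum_{i\le k}\phi(X_i)\chi_i(\xi_i,X_i)
 +\int_\R(1-e^{-\phi})K_k\,du\Big].
\]
This is a martingale in $k$ with mean $1$, bounded by $e^n$.
Letting $k\to\infty$,
\[
 \E\exp\Big(-\int_\R\phi\,d\Pi_n\Big)
 =\exp\Big[-n\int_\R(1-e^{-\phi})f\,du\Big],
\]
which is the Laplace functional of the stated Poisson process.

(ii) Now take $\theta_i(x,u)={\bf 1}_I(u)\,|{\bf 1}_{i\le n}-
\chi_i(x,u)|$. Then $\sum_iU_i=D_n(I)$. Summing (\ref{eq:tele})
separately over $i\le n$ and $i>n$,
\[
 \Lambda:=\sum_{i\ge1}V_i=\int_I[(L_n-K_n)+(nf-K_n)]\,du
 =\int_I|L_n-nf|\,du .
\]
By Lemma \ref{lem:clock}(i), orthogonality and Fatou's lemma,
$\|D_n(I)-\Lambda\|^2\le\E\Lambda$. Thus $\E D_n^2(I)\le
2\|\Lambda\|^2+2\E\Lambda$. Lemma \ref{lem:L} and Minkowski's
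inequality give $\E\Lambda\le\|\Lambda\|\le\sqrt nH(I)$. Also
$\E\Lambda\le2nF(I)$, since $\E L_n=nf$. \qed

\subsection{Oscillations of $R_n$}
For a bounded interval $I=(s,t]$ let $\omega_n(I)=
\sup_{x,y\in[s,t]}|R_n(x)-R_n(y)|$.

\begin{proposition}\label{prop:osc}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:osc}
 \E\omega_n^2(I)\le C[F(I)+\Psi^2(I)].
\end{equation}
If $I$ is divided into intervals $J_1,\ldots,J_p$ of equal length,
then
\begin{equation}\label{eq:equi}
 \lim_{p\to\infty}\limsup_{n\to\infty}
 \E\max_{l\le p}\omega_n^2(J_l)=0 .
\end{equation}
\end{proposition}

\noindent{\it Proof.} Let $M(x)=n^{-1/2}[\Pi_n((s,x])-nF((s,x])]$
and $A_n(I)=2\sup_{x\in I}|M(x)|$. On any subinterval of $I$, the
counts of the sample and of $\Pi_n$ differ by at most $D_n(I)$. So
\[
 \omega_n(I)\le A_n(I)+n^{-1/2}D_n(I).
\]
By Proposition \ref{prop:couple}(i), $M$ is a martingale in $x$. A
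Poisson variable with mean $\lambda$ has variance $\lambda$ and
fourth central moment $3\lambda^2+\lambda$, so Doob's inequality
gives
\[
 \E A_n^2(I)\le CF(I),\qquad \E A_n^4(I)\le C[F^2(I)+F(I)/n].
\]
The first bound and (\ref{eq:D}) yield (\ref{eq:osc}), because
$H^2(I)\le2F(I)+8\Psi^2(I)$. Next,
\[
 \E\max_l\omega_n^2(J_l)\le2\Big[\sum_l\E A_n^4(J_l)\Big]^{1/2}
 +\frac2n\sum_l\E D_n^2(J_l).
\]
By the second bound and (\ref{eq:D}), the upper limit of the right
side as $n\to\infty$ is at most $C(\kappa_p^{1/2}+\kappa_p)$, where
$\kappa_p=\sum_lH^2(J_l)\le H(I)\max_lH(J_l)$. Since $h$ is
integrable on $I$, $\kappa_p\to0$. \qed

\subsection{Finite-dimensional convergence}\label{sec:fidi}
As in Wu (2004), this step rests on the martingale approximation of
Gordin (1969) and Hannan (1973). We include the argument.

\begin{lemma}\label{lem:fidi}
On the linear space of functions $g$ with $\|g(X_1)\|+\int_\R
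|g|\psi\,du<\infty$, the finite-dimensional distributions of
$\nu_n$ converge to centered normal laws with covariance
(\ref{eq:cov}).
\end{lemma}

\noindent{\it Proof.} For $j\ge1$ we have ${\cal P}_0g(X_j)=\int_\R
g(u){\cal P}_0f_j(u)\,du$. Hence $\sum_{j\ge0}\|{\cal P}_0g(X_j)\|
\le\|g(X_0)\|+\int_\R|g|\psi\,du$, and $d_k=\sum_{j\ge0}{\cal P}_k
g(X_{k+j})$ are stationary, ergodic martingale differences in
$L^2$. For fixed $j$, the sums $\sum_{i=1}^n{\cal P}_{i-j}g(X_i)$
and $\sum_{k=1}^n{\cal P}_kg(X_{k+j})$ differ by $2\min(j,n)$
orthogonal terms. By (\ref{eq:proj}) and dominated convergence,
\[
 \Big\|\nu_n(g)-n^{-1/2}\sum_{k=1}^nd_k\Big\|
 \le\sum_{j\ge0}\sqrt{2\min(j/n,1)}\,\|{\cal P}_0g(X_j)\|\to0 .
\]
So $\nu_n(g)\Rightarrow N(0,\|d_0\|^2)$. In the absolutely
convergent series $\|d_0\|^2=\sum_{j,l\ge0}\E[{\cal P}_0g(X_j)\,
{\cal P}_0g(X_l)]$, the terms with $l-j=k$ add up to
${\rm cov}[g(X_0),g(X_k)]$, again by (\ref{eq:proj}). The
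Cram\'er--Wold device finishes the proof. \qed

\subsection{Proof of Theorem \ref{th:main}}
Let $r_k=2^k-1$ and $I_k=(r_k,r_{k+1}]$, $k\ge0$. Since
$R_n(\infty)=0$ and $a>0$, for $r_k\le s\le r_{k+1}$ we have
\[
 W(s)|R_n(s)|\le2^{(k+1)a/2}\sum_{j\ge k}\omega_n(I_j)
 \le C\sup_{j\ge k}2^{ja/2}\omega_n(I_j).
\]
Bound the square of the last supremum by $\sum_{j\ge k}2^{ja}
\omega_n^2(I_j)$, and apply (\ref{eq:osc}) together with
$\Psi^2(I_j)\le2^j\int_{I_j}\psi^2du$. The negative half line is
treated in the same way, using $R_n(-\infty)=0$. We obtain, with
$C$ depending only on $a$,
\begin{equation}\label{eq:tail}
 \E\sup_{|s|\ge r_k}W^2(s)R_n^2(s)
 \le C\int_{|u|\ge r_k}f\,dw_a+C\int_{|u|\ge r_k}\psi^2\,dw_{1+a}.
\end{equation}
The integrals are finite by (\ref{eq:hyp}) and (\ref{eq:mink}).
Taking $k=0$ proves (i).

For (ii), the Cauchy--Schwarz inequality gives $(\int_\R\psi\,du)^2
\le(2/a)\int_\R\psi^2dw_{1+a}<\infty$. So Lemma \ref{lem:fidi}
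applies to the indicators of half lines, and it remains to check
(\ref{eq:tight}). Partition $\R$ into $(-\infty,-r_k]$,
$(r_k,\infty)$ and $p$ intervals $J_l$ of equal length between
them. By (\ref{eq:tail}), the supremum of $|WR_n|$ over the two
half lines is small in $L^2$, uniformly in $n$, once $k$ is large.
Fix such a $k$. Since $W$ is Lipschitz on $[-r_k,r_k]$, for
$s,t\in J_l$ we have
\[
 |W(s)R_n(s)-W(t)R_n(t)|\le W(r_k)\,\omega_n(J_l)
 +C_kp^{-1}\sup_{u\in\R}|R_n(u)| .
\]
By (\ref{eq:equi}) and (i), a large $p$ gives (\ref{eq:tight}).
\qed

\section{Proof of Theorem \ref{th:class}}\label{sec:pf2}
We cut the line into blocks as in Gin\'e and Zinn (1986), van der
Vaart (1996) and Wu (2004). Within a block we pass from intervals
to functions of bounded variation, in the spirit of Radulovi\'c and
Wegkamp (2017).

Let ${\rm TV}_I(g)$ be the total variation of $g$ on $I=(s,t]$. If
it is finite, then on $I$ the function $g-g(t)$ is the difference
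of two nonnegative, nonincreasing functions whose suprema add up to
${\rm TV}_I(g)$. Their upper level sets are subintervals $I'$ of
$I$, and $|\nu_n({\bf 1}_{I'})|\le\omega_n(I)$. Integrating over
the levels,
\begin{equation}\label{eq:BV}
 |\nu_n(g{\bf 1}_I)-g(t)\nu_n({\bf 1}_I)|
 \le{\rm TV}_I(g)\,\omega_n(I).
\end{equation}
With $t_k$ as in (\ref{eq:tk}), now let $I_k=(t_k,t_{k+1}]$ and
$\rho_k=1+|t_k|$, $k\in\Z$. Up to factors depending only on $\mu$,
$|I_k|$ equals $\rho_k^\mu$, and $1+|u|$ equals $\rho_k$ on $I_k$.
Put
\[
 v_k(g)=\sup_{I_k}|g|+{\rm TV}_{I_k}(g),\qquad
 c_k=[F(I_k)+\Psi^2(I_k)]^{1/2}.
\]
We claim that there are numbers $b_k>0$ such that
\begin{equation}\label{eq:b}
 \sup_{g\in{\cal G}}\sum_kv_k^2(g)/b_k<\infty
 \quad\mbox{and}\quad\sum_kb_kc_k^2<\infty .
\end{equation}

In case (i) take $b_k=\rho_k^\gamma$. For absolutely continuous
$g$, we have $v_k(g)\le|I_k|^{-1}\int_{I_k}|g|+2\int_{I_k}|g'|$. By
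the Cauchy--Schwarz inequality,
\[
 v_k^2(g)\le\frac2{|I_k|}\int_{I_k}g^2+8|I_k|\int_{I_k}(g')^2,
 \qquad c_k^2\le F(I_k)+|I_k|\int_{I_k}\psi^2 .
\]
Summing and using (\ref{eq:mink}) gives (\ref{eq:b}) for
${\cal G}_{\gamma,\mu}$. It follows for ${\cal G}^N_{\gamma,\mu}$,
since $v_k$ is a seminorm and $v_k(g{\bf 1}_{(-\infty,y]})\le
2v_k(g)$.

In case (ii), $v_k(g)\le C\rho_k^\eta$. Also $\int_\R\psi\,dw_\eta
\le C\sigma(f_\varepsilon,m)$, by the Cauchy--Schwarz inequality
and (\ref{eq:mink}). Together with (\ref{eq:GZ}), this shows that
$e_k=\rho_k^\eta c_k+2^{-|k|}$ is summable. With
$b_k=\rho_k^{2\eta}/e_k$, both sums in (\ref{eq:b}) are at most
$C\sum_ke_k$. This proves the claim.

By (\ref{eq:b}), $\sum_kv_k(g)c_k$ is bounded on ${\cal G}$. This
sum dominates both $\|g(X_1)\|$ and $\int_\R|g|\psi\,du$, so Lemma
\ref{lem:fidi} applies. Since also $|g|\le C\sqrt{b_k}$ on $I_k$,
the paths of $\nu_n$ are bounded.

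It remains to check (\ref{eq:tight}). By (\ref{eq:BV}),
$|\nu_n(g{\bf 1}_{I_k})|\le v_k(g)\omega_n(I_k)$. Let
$B=(t_{-r},t_r]$. The members of ${\cal G}$ have supremum and total
variation on $B$ bounded by some $C_r$. Divide $B$ into $p$
intervals $J_l=(s_{l-1},s_l]$ of equal length. Using the
Cauchy--Schwarz inequality outside $B$ and (\ref{eq:BV}) on each
$J_l$,
\[
 \sup_{g\in{\cal G}}\Big|\nu_n(g)-\sum_{l=1}^pg(s_l)
 \nu_n({\bf 1}_{J_l})\Big|
 \le C\Big[\sum_{|k|\ge r}b_k\omega_n^2(I_k)\Big]^{1/2}
 +C_r\max_l\omega_n(J_l).
\]
By (\ref{eq:osc}), (\ref{eq:b}) and (\ref{eq:equi}), the upper
limit in $n$ of the $L^2$ norm of the right side is as small as we
wish if first $r$ and then $p$ is large. For these $r$ and $p$, the
variables $\nu_n({\bf 1}_{J_l})$ are bounded in $L^2$, and the
vectors $(g(s_1),\ldots,g(s_p))$ lie in a bounded subset of $\R^p$.
Cutting that set into finitely many small pieces gives a partition
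of ${\cal G}$ that satisfies (\ref{eq:tight}). \qed

\bigskip
\centerline{REFERENCES}
\bigskip

\rf {\sc de Bernardini, D. F., Gallesco, C.} and {\sc Popov, S.}
(2018). On uniform closeness of local times of Markov chains and
i.i.d.\ sequences. {\it Stochastic Process. Appl.} {\bf 128}
3221--3252.

\rf {\sc Billingsley, P.} (1961). The Lindeberg--L\'evy theorem for
martingales. {\it Proc. Amer. Math. Soc.} {\bf 12} 788--792.

\rf {\sc Brown, T. C.} and {\sc Nair, M. G.} (1988). A simple proof
of the multivariate random time change theorem for point processes.
{\it J. Appl. Probab.} {\bf 25} 210--214.

\rf {\sc Dedecker, J.} and {\sc Louhichi, S.} (2002). Maximal
inequalities and empirical central limit theorems. In {\it
Empirical Process Techniques for Dependent Data} 137--159.
Birkh\"auser, Boston.

\rf {\sc Dehling, H., Durieu, O.} and {\sc Voln\'y, D.} (2009). New
techniques for empirical processes of dependent data. {\it
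Stochastic Process. Appl.} {\bf 119} 3699--3718.

\rf {\sc Gin\'e, E.} and {\sc Zinn, J.} (1986). Empirical processes
indexed by Lipschitz functions. {\it Ann. Probab.} {\bf 14}
1329--1338.

\rf {\sc Gordin, M. I.} (1969). The central limit theorem for
stationary processes. {\it Dokl. Akad. Nauk SSSR} {\bf 188}
739--741.

\rf {\sc Hannan, E. J.} (1973). Central limit theorems for time
series regression. {\it Z. Wahrsch. Verw. Gebiete} {\bf 26}
157--170.

\rf {\sc Ibragimov, I. A.} (1963). A central limit theorem for a
class of dependent random variables. {\it Theory Probab. Appl.}
{\bf 8} 83--89.

\rf {\sc Kac, M.} (1949). On deviations between theoretical and
empirical distributions. {\it Proc. Nat. Acad. Sci. USA} {\bf 35}
252--257.

\rf {\sc Meyer, P.-A.} (1971). D\'emonstration simplifi\'ee d'un
th\'eor\`eme de Knight. In {\it S\'eminaire de Probabilit\'es V}.
Lecture Notes in Math. {\bf 191} 191--195. Springer, Berlin.

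\rf {\sc Nishiyama, Y.} (2000). Weak convergence of some classes of
martingales with jumps. {\it Ann. Probab.} {\bf 28} 685--712.

\rf {\sc Phandoidaen, N.} and {\sc Richter, S.} (2021). Empirical
process theory for nonsmooth functions under functional dependence.
arXiv:2108.08512.

\rf {\sc Popov, S.} and {\sc Teixeira, A.} (2015). Soft local times
and decoupling of random interlacements. {\it J. Eur. Math. Soc.}
{\bf 17} 2545--2593.

\rf {\sc Pr\'evost, A., Rodriguez, P.-F.} and {\sc Sousi, P.}
(2023). Phase transition for the late points of random walk.
arXiv:2309.03192.

\rf {\sc Radulovi\'c, D.} and {\sc Wegkamp, M.} (2017). Weak
convergence of stationary empirical processes. arXiv:1704.07873.

\rf {\sc Shao, Q. M.} and {\sc Yu, H.} (1996). Weak convergence for
weighted empirical processes of dependent sequences. {\it Ann.
Probab.} {\bf 24} 2098--2127.

\rf {\sc van der Vaart, A. W.} (1996). New Donsker classes. {\it
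Ann. Probab.} {\bf 24} 2128--2140.

\rf {\sc van der Vaart, A. W.} and {\sc Wellner, J. A.} (1996).
{\it Weak Convergence and Empirical Processes}. Springer, New York.

\rf {\sc Wu, W. B.} (2004). Empirical processes of dependent random
variables. arXiv:math/0412267.

\rf {\sc Wu, W. B.} (2008). Empirical processes of stationary
sequences. {\it Statist. Sinica} {\bf 18} 313--333.

\end{document}
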